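# Generic regularity for the Alt–Caffarelli problem by the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernández-Real and Yu proved that, for generic boundary data, minimizers of the Alt–Caffarelli energy have smooth free boundaries in two more dimensions than in general. In higher dimensions they lowered the bound on the dimension of the singular set by more than one. We give a short proof of their theorem, based on two applications of the classical maximum principle and using no linearized equation. A separate final section recovers their spectral value of the exponent.

## 1. Introduction

We consider nonnegative minimizers of
$$\mathcal E(u)=\int |\nabla u|^2+\chi_{\{u>0\}}$$
in open subsets of $\mathbb R^d$. Write $\Omega_u=\{u>0\}$. The free boundary $\Gamma(u)=\operatorname{Reg}(u)\cup\operatorname{Sing}(u)$ is the part of $\partial\Omega_u$ inside the domain.

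A *cone* is a nonzero one-homogeneous global minimizer. It is *flat* if it equals $(x\cdot e)_+$ for a unit vector $e$, and *singular* otherwise. Let $d^*$ be the largest dimension in which all cones are flat. Throughout,
$$d>d^*,\qquad m:=d-d^*-1 .$$

A family of nonnegative functions $g_t\in C(\overline B_1)\cap H^1(B_1)$, $t\in(-1,1)$, is *admissible* if
$$g_t-g_s\ge t-s\quad\text{on }\partial B_1\cap\{g_s>0\},\qquad\text{for all }s<t .$$

**Theorem 1** (Fernández-Real–Yu [FY2, Theorem 1.3]). *There is $\gamma=\gamma(d)>0$ with the following property. Let $\{g_t\}$ be admissible, and let $u_t$ be any minimizer in $B_1$ with boundary values $g_t$. Then, for almost every $t$:*

1. *if $d=d^*+1$ or $d=d^*+2$, then $\operatorname{Sing}(u_t)=\emptyset$;*
2. *if $d\ge d^*+3$, then $\dim_{\mathcal H}\operatorname{Sing}(u_t)\le d-d^*-2-\gamma$.*

### Previous results

Weiss [W] proved that $\dim_{\mathcal H}\operatorname{Sing}(u)\le m$ for every minimizer. One has $4\le d^*\le 6$ by [CJK, JS, DJ], and the recent preprint [O] shows that $d^*=6$. We use only $d^*\ge2$.

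A generic gain of one dimension was obtained in [FY1] and extended to continuous data in [FG]. Theorem 1 is the best known generic result; see the survey [F]. The relevant spectral exponents of symmetric cones are studied in [FTW].

To my knowledge, the only existing proof of Theorem 1 is that of [FY2]. It develops regularity scales, a Harnack inequality for Jacobi fields that is uniform over all cones, and a dimensional lower bound for the principal Jacobi eigenvalue. These give a decay rate for positive Jacobi fields. The rate is transferred to minimizers by linearization and an iteration governed by the Weiss energy. The proof also imports three results:

- the strong maximum principle of [ESV], proved there by De Giorgi–Nash–Moser theory on $\Omega_u$;
- the bound of [FY1] on the dimension of $\bigcup_t\operatorname{Sing}(u_t)$;
- a covering lemma from [FRS].

### What is new

Sections 2–5 prove Theorem 1 without that linear theory and without quoting those three results. The new ingredient is a pointwise gradient gap. At every small scale around a singular point, a rescaled minimizer $v$ satisfies
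$$|\nabla v|\le 1-\kappa v,\qquad \kappa=\kappa(d)>0 .$$

If $u\le v$ is another minimizer, then $w=v-u$ is harmonic in $\Omega_u$. On $\Gamma(u)$ its inner normal derivative formally satisfies $\partial_\nu w\le|\nabla v|-1\le-\kappa w$. We compare $w$ with a fundamental solution whose pole lies in $\{v=0\}$. This shows that the minimum of $w$ grows by a fixed factor whenever the radius is divided by four.

The result is a superlinear separation estimate. Applied to translates of a cone, the same estimate also controls the dimension of $\bigcup_t\operatorname{Sing}(u_t)$.

The proof in [FY2] gives a particular, non-explicit exponent $\gamma_d$, defined by an eigenvalue problem. Section 6 shows that our argument reaches that exponent too. That section uses basic facts about Jacobi fields, and it is not needed for Theorem 1.

The outer scheme of dimension bound, separation and covering comes from [FRS, CMS, FY1]. The term $|x-x_0|^2$ in Proposition 3 is Caffarelli's localization device from the obstacle problem [C]. Spreading a gap with a radial barrier is in the spirit of [D].

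## 2. Standard facts

Put $u_{x,r}(y)=u(x+ry)/r$. We use the following basic theory [AC, W, V].

**(F1)** Minimizers are locally Lipschitz, and harmonic where they are positive.

**(F2)** Let $u_k$ be minimizers in $B_{R_k}$ with $R_k\to\infty$, and let $x_k\in\Gamma(u_k)$ with $x_k\to0$. Then a subsequence converges locally uniformly to a global minimizer $u$ with $0\in\Gamma(u)$. If all $x_k$ are singular, so is $0$. If $u=0$ in $B_{2\rho}(z)$, then $u_k=0$ in $B_\rho(z)$ for large $k$.

**(F3)** If $x\in\Gamma(u)$, every subsequential limit of $u_{x,r}$ as $r\to0$ is a cone. These blow-ups are flat at regular points and singular at singular points. The set $\operatorname{Reg}(u)$ is dense in $\Gamma(u)$, and is locally a smooth hypersurface with $\Omega_u$ on exactly one side.

**(F4)** If $u$ is a global minimizer with $\Gamma(u)\neq\emptyset$, then $\Omega_u$ is connected and $\sup|\nabla u|=1$. Short proofs are in the preliminaries of [ESV] (Theorem 2.3 and Lemma 2.5).

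**(F5)** If $U$ is a singular cone, the subspace $L_U=\{e:\partial_eU\equiv0\}$ has dimension at most $m$. Indeed, $U$ restricts to a singular cone on $L_U^\perp$ [V, Lemma 10.10].

We record two familiar consequences. First, every minimizer satisfies
$$\limsup_{\Omega_u\ni x\to x_0}|\nabla u(x)|\le1\qquad\text{for all }x_0\in\Gamma(u).\tag{1}$$
To see this, take $\Omega_u\ni x_k\to x_0$, a nearest free boundary point $y_k$, and $r_k=|x_k-y_k|$. Apply (F2) and (F4) to $u_{y_k,r_k}$, which is harmonic in the unit ball around $(x_k-y_k)/r_k$.

Second, the set $\mathcal S$ of singular cones is compact under locally uniform convergence, by (F2). Call $v$ *$\delta$-conical* if it is a minimizer in $B_{1/\delta}$ and $|v-U|\le\delta$ there for some $U\in\mathcal S$. By (F2) and (F3), for every $\delta>0$,
$$x\in\operatorname{Sing}(u)\quad\Longrightarrow\quad u_{x,r}\text{ is $\delta$-conical for all small }r.\tag{2}$$

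**Lemma 2.** *Let $U$ and $V$ be cones.*

(a) *If $\Omega_U\subset\Omega_V$, then $U=V$.*

(b) *If $c\ge0$, $p\in\mathbb R^d$ and $cU(x)\le p\cdot x$ in $\Omega_U$, then $c\le|p|$.*

(c) *If $U\in\mathcal S$, then $|\nabla U|<1$ in $\Omega_U$.*

*Proof.* (a) On the connected set $D=\Omega_V\cap\partial B_1$, the function $V$ is a positive Dirichlet eigenfunction of the spherical Laplacian, with eigenvalue $d-1$. So $d-1$ is the first eigenvalue of $D$, and it is simple. Likewise $U$ is an eigenfunction on $\Omega_U\cap\partial B_1$, so it lies in $H_0^1(D)$ and has Rayleigh quotient $d-1$. Hence $U$ is a multiple of $V$, and (F4) gives $U=V$.

(b) If $c>0$, then $\Omega_U\subset\{p\cdot x>0\}$. By (a), $U=(p\cdot x)_+/|p|$, and so $c\le|p|$.

(c) Otherwise, by (F4), $e=\nabla U(x_0)$ is a unit vector for some $x_0\in\Omega_U$. The harmonic function $\partial_eU\le1$ attains its maximum, so $\nabla U\equiv e$ in $\Omega_U$. Then $U=x\cdot\nabla U=x\cdot e$ in $\Omega_U$, and $U$ is flat by (a). ∎

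## 3. The gradient gap

For $\kappa\in(0,\frac14]$, consider the following property of a minimizer $v$ in $B_2$ with $0\in\Gamma(v)$:
$$|\nabla v|\le1-\kappa v\ \text{ in }\Omega_v\cap B_1,\qquad v=0\ \text{ in some ball }B_\kappa(z)\text{ with }|z|\le\tfrac14.\tag{G}$$

**Proposition 3.** *There is $\kappa=\kappa(d)$ such that, for every minimizer $u$ and every $x\in\operatorname{Sing}(u)$, the function $u_{x,r}$ satisfies (G) for all sufficiently small $r$.*

*Proof.* Suppose not. By (1) and (2), for each $k\ge4$ there is a $\frac1k$-conical rescaling $v_k$ at a singular point which violates (G) with $\kappa=1/k$ and satisfies
$$|\nabla v_k|^2\le1+\tfrac1k\quad\text{in }\Omega_{v_k}\cap B_3 .$$
In particular $v_k\le3$ in $\overline B_2$. Along a subsequence, $v_k\to U\in\mathcal S$. We reach a contradiction by proving (G) for large $k$, with $\kappa$ independent of $k$.

The cone $U$ has a regular point, so it vanishes on a ball. By homogeneity it vanishes on some $B_{2\rho}(z)$ with $|z|\le\frac14$. By (F2), $v_k=0$ in $B_\rho(z)$ for large $k$.

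On the compact set $\{U\ge\frac1{8d}\}\cap\overline B_2$ we have $|\nabla U|<1$ by Lemma 2(c), and $\nabla v_k\to\nabla U$ uniformly. So there is $\delta\in(0,\frac12)$ such that, for large $k$,
$$|\nabla v_k|^2\le1-\delta\quad\text{on }\{v_k\ge\tfrac1{4d}\}\cap\overline B_2.\tag{3}$$
Put $\eta=\delta/(3+18d)$. Take $k$ large with $1/k<\eta/2$, and write $v=v_k$. Fix $x_0\in\Omega_v\cap B_1$ and define
$$F=|\nabla v|^2-1+\eta\left(v+2d\,v^2-|x-x_0|^2\right)\quad\text{on }\Omega_v\cap\overline B_1(x_0).$$

Suppose $F(x_0)>0$. By (1), $\limsup F\le0$ at free boundary points. So $F$ attains a positive maximum at some $x_1\in\Omega_v\cap\overline B_1(x_0)$. Since $\eta(v+2d\,v^2)\le\delta$, we have
$$|\nabla v(x_1)|^2>1-\delta>\tfrac12 .$$
By (3), $v(x_1)<\frac1{4d}$, so $v+2d\,v^2<\frac12$ at $x_1$. Therefore
$$0<F(x_1)<\eta\left(1-|x_1-x_0|^2\right),$$
and $x_1$ is an interior maximum. But at $x_1$,
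$$\Delta F=2|D^2v|^2+\eta\left(4d\,|\nabla v|^2-2d\right)>0,$$
which is impossible.

Hence $F(x_0)\le0$, which gives $|\nabla v|^2\le1-\eta v\le(1-\eta v/2)^2$ at $x_0$. So (G) holds with $\kappa=\min\{\rho,\eta/2\}$. ∎

From now on $\kappa$ is this constant. Call $v$ *normalized* if $v_{0,r}$ satisfies (G) for every $r\in(0,1]$. By Proposition 3, all sufficiently small rescalings at a singular point are normalized. In particular, every singular cone is normalized.

## 4. Superlinear separation

Given $z$ with $|z|\le\frac14$, let
$$\Phi(x)=\frac{\kappa^{d-1}}{2(d-2)}\left(|x-z|^{2-d}-(3/4)^{2-d}\right).$$
This function is harmonic away from $z$. Outside $B_\kappa(z)$ it satisfies
$$|\nabla\Phi|\le\tfrac12,\qquad \Phi\le0\ \text{ on }\partial B_1,\qquad \Phi\ge\mu\ \text{ in }\overline B_{1/4},$$
where $\mu=\mu(d)\in(0,1)$ is its value on $\partial B_{1/2}(z)$. Define dimensional constants $\sigma$ and $\gamma\in(0,1)$ by
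$$\sigma=\mu/2,\qquad 4^\gamma=1+\kappa\mu .$$

**Lemma 4.** *Let $u\le v$ be minimizers in $B_2$, with $v$ satisfying (G). Let $a\ge0$ and $b\in\mathbb R$. If $v-(1+a)u\ge b$ on $\overline{\Omega_u}\cap\overline B_1$, then*
$$v-(1+a)u\ge b+\mu(a+\kappa b_+)\quad\text{on }\overline{\Omega_u}\cap\overline B_{1/4}.$$

*Proof.* Put $\varepsilon=a+\kappa b_+$; we may assume $\varepsilon>0$. Take $z$ from (G), so that $\overline{\Omega_u}$ does not meet $B_\kappa(z)$. It suffices to show that
$$f=v-(1+a)u-b-\varepsilon\Phi$$
is nonnegative on $\overline{\Omega_u}\cap\overline B_1$.

The function $f$ is harmonic in $\Omega_u$ and nonnegative on $\overline{\Omega_u}\cap\partial B_1$. So a negative minimum would be attained at some $x_0\in\Gamma(u)\cap B_1$. Since $u(x_0)=0$, we would have $v(x_0)\ge b_+$ and
$$(1+a)u(x)\le v(x)-v(x_0)-\varepsilon\big(\Phi(x)-\Phi(x_0)\big)\quad\text{in }\Omega_u\cap B_1.\tag{4}$$
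Let $U$ be a blow-up of $u$ at $x_0$.

*Case $v(x_0)>0$.* Then $v$ is smooth near $x_0$, and (4) gives
$$(1+a)U(x)\le\big(\nabla v(x_0)-\varepsilon\nabla\Phi(x_0)\big)\cdot x\quad\text{in }\Omega_U .$$
Lemma 2(b) and (G) yield $1+a\le1-\kappa b_++\varepsilon/2$. This says $\varepsilon\le\varepsilon/2$, a contradiction.

*Case $v(x_0)=0$.* Then $b_+=0$, so $\varepsilon=a$. Also $x_0\in\Gamma(v)$. Along a subsequence of the same radii, $v$ blows up to a cone $V\ge U$, and $V=U$ by Lemma 2(a). Now (4) gives $aU(x)\le-\varepsilon\nabla\Phi(x_0)\cdot x$ in $\Omega_U$. Lemma 2(b) again yields $\varepsilon\le\varepsilon/2$. ∎

**Proposition 5.** *Let $u\le v$ be minimizers in $B_2$, with $v$ normalized. Suppose that $\tau>0$ and*
$$v-u\ge\tau\quad\text{on }\{u\ge\sigma\}\cap\overline B_1 .$$
*Then:*

(a) *$v-u\ge\sigma\tau$ on $\overline{\Omega_u}\cap\overline B_{1/4}$;*

(b) *$\tau\le C_0|y|^{1+\gamma}$ for every $y\in\Gamma(u)\cap\overline B_{1/4}$, where $C_0=16/\sigma$.*

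*Proof.* By (G), $u(x)\le v(x)\le|x|\le1$ in $\overline B_1$. So $v-u\ge\tau(u-\sigma)$ throughout $\overline B_1$. Lemma 4 with $a=\tau$ and $b=-\sigma\tau$ gives (a), because $\mu-\sigma=\sigma$.

Next apply Lemma 4 with $a=0$ to $u_{0,r}$ and $v_{0,r}$, successively for $r=4^{-1},4^{-2},\dots$ Each step multiplies the lower bound for $v-u$ by $1+\kappa\mu=4^\gamma$. Thus
$$v-u\ge\sigma\tau\,4^{\gamma(j-1)}\quad\text{on }\overline{\Omega_u}\cap\overline B_{4^{-j}},\qquad j\ge1 .$$
Let $y$ be as in (b). By (a), $v(y)>0$, so $y\ne0$. Choose $j$ with $4^{-j-1}<|y|\le4^{-j}$. Then
$$|y|\ge v(y)\ge\sigma\tau\,(16|y|)^{-\gamma},$$
which proves (b). ∎

## 5. Proof of Theorem 1

We first order the minimizers, using the usual cut-and-paste identity (compare [DJS, FY1]).

**Lemma 6.** *If $s<t$, then $u_t\ge(1+a)u_s$ in $B_1$, where $a=(t-s)/(1+\max_{\partial B_1}g_t)$.*

*Proof.* Admissibility gives $g_t\ge g_s$ on $\partial B_1$, and then $g_t\ge(1+a)g_s$ there. Since
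$$\mathcal E(\max\{u_s,u_t\})+\mathcal E(\min\{u_s,u_t\})=\mathcal E(u_s)+\mathcal E(u_t),$$
the function $w=\max\{u_s,u_t\}$ is a minimizer with boundary values $g_t$.

The continuous function $((1+a)u_s-w)_+$ belongs to $H_0^1(B_1)$. Where it is positive, both $u_s$ and $w$ are positive, so it is harmonic there. It is therefore subharmonic in $B_1$, and hence zero. Thus $w\ge(1+a)u_s$. In $\Omega_{u_s}$ this forces $w=u_t$, and elsewhere there is nothing to prove. ∎

Next we locate the vertices of ordered singular cones.

**Lemma 7.** (a) *If $U,V\in\mathcal S$, $e\in\mathbb R^d$, and $U-V(\cdot-e)$ does not change sign, then $e\in L_U$.*

(b) *For each $\varepsilon>0$ there is $\delta\in(0,\frac12)$ such that every $U\in\mathcal S$ has an $m$-dimensional subspace $L$ with the following property. Let $V\in\mathcal S$ and $|e|\le1$, and suppose that one of the two functions $\pm(U-V(\cdot-e))$ is at most $2\delta$ throughout $B_{1/\delta-1}$. Then $\operatorname{dist}(e,L)<\varepsilon$.*

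*Proof.* (a) By homogeneity, $U-V(\cdot-he)$ has the same sign for all $h>0$. Letting $h\to0$ and using Lemma 2(a), we get $U=V$. So $U$ is monotone along $e$.

Suppose $e\notin L_U$. Replacing $e$ by a multiple, assume $|e|=1$ and $\partial_eU\ge0$. The harmonic function $\partial_eU$ is then positive in the connected set $\Omega_U$. Hence it is at least some $c>0$ on $K=\{U\ge\sigma\}\cap\overline B_2$.

For $0<h\le\frac14$, put $v=U$ and $u=U(\cdot-he)\le v$. If $|x|\le1$ and $u(x)\ge\sigma$, the segment from $x-he$ to $x$ lies in $K$, so $(v-u)(x)\ge ch$. Since $he\in\Gamma(u)$, Proposition 5(b) gives $ch\le C_0h^{1+\gamma}$. This is false for small $h$.

(b) Otherwise, take counterexamples $U_k$ with $\delta=1/k$, and assume $U_k\to U\in\mathcal S$. By (F5) there is an $m$-dimensional subspace $L\supset L_U$. This $L$ fails for each $U_k$, as witnessed by some $V_k$ and $e_k$ with $\operatorname{dist}(e_k,L)\ge\varepsilon$. Subsequential limits $V$ and $e$ contradict (a). ∎

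*Proof of Theorem 1.* We show that
$$\alpha\ge0,\quad\alpha>m-1-\gamma\quad\Longrightarrow\quad\mathcal H^\alpha(\operatorname{Sing}(u_t))=0\ \text{ for a.e. }t.\tag{5}$$
For $m\le1$, taking $\alpha=0$ gives part 1. For $m\ge2$, a sequence $\alpha\downarrow m-1-\gamma$ gives part 2.

Fix $\beta$ with $m<\beta<\alpha+1+\gamma$. A subset of $\overline B_1$ lying within distance $\varepsilon<1$ of an $m$-dimensional subspace can be covered by at most $C(d)\varepsilon^{-m}$ closed balls of radius $\varepsilon$ centered in that subset. Fix $\varepsilon$ so small that $C(d)\varepsilon^{-m}\le\varepsilon^{-\beta}$, and take $\delta$ from Lemma 7(b).

*Step 1: a countable decomposition.* For $j\in\mathbb N$, let $S_j$ be the set of pairs $(x,t)$ with $x\in\operatorname{Sing}(u_t)$ such that:

(i) $(u_t)_{x,r}$ is $\delta$-conical for all $r\le1/j$;

(ii) $t-s\le j|x-y|^{1+\gamma}$ whenever $s<t$, $y\in\Gamma(u_s)$ and $|x-y|\le1/j$.

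Every pair with $x\in\operatorname{Sing}(u_t)$ belongs to $S_j$ for large $j$. For (i), this is (2). For (ii), fix $r$ with $B_{2r}(x)\subset B_1$ such that $v=(u_t)_{x,r}$ is normalized, and put $u=(u_s)_{x,r}$. By Lemma 6, Proposition 5 applies with $\tau=\sigma a$. It gives
$$\frac{\sigma(t-s)}{1+\max_{\partial B_1}g_t}\le C_0\left(\frac{|x-y|}{r}\right)^{1+\gamma}\quad\text{for }y\in\Gamma(u_s)\cap\overline B_{r/4}(x),$$
which implies (ii) for large $j$.

So it suffices to fix $j$ and prove that $E_t=\{x:(x,t)\in S_j\}$ is $\mathcal H^\alpha$-null for almost every $t$. Let $E=\bigcup_tE_t$.

*Step 2: covering $E$.* Let $(x,t)\in S_j$ and $r\le1/j$. Take a cone $U$ approximating $(u_t)_{x,r}$ as in (i), and its subspace $L$ from Lemma 7(b).

Suppose $(y,s)\in S_j$ and $e=(y-x)/r\in\overline B_1$. Take a cone $V$ approximating $(u_s)_{y,r}$. By Lemma 6, the functions $(u_t)_{x,r}$ and $(u_s)_{x,r}=(u_s)_{y,r}(\cdot-e)$ are ordered. In $B_{1/\delta-1}$ they are within $\delta$ of $U$ and $V(\cdot-e)$, respectively. Hence $\operatorname{dist}(e,L)<\varepsilon$.

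It follows that $E\cap\overline B_r(x)$ is covered by at most $\varepsilon^{-\beta}$ closed balls of radius $\varepsilon r$ centered in $E$. Start from a finite cover of $E$ by balls of radius $1/j$ centered in $E$, and iterate. With $r_k=\varepsilon^k/j$, we cover $E$ by at most $Cr_k^{-\beta}$ balls $\overline B_{r_k}(x_{k,i})$, where $(x_{k,i},t_{k,i})\in S_j$ and $C$ is independent of $k$.

*Step 3: counting.* Suppose $E_t$ meets $\overline B_{r_k}(x_{k,i})$. Applying (ii) at whichever of the two pairs has the later time gives
$$|t-t_{k,i}|\le j\,r_k^{1+\gamma}.$$
Let $n_k(t)$ be the number of indices $i$ satisfying this inequality. Then $E_t$ is covered by $n_k(t)$ balls of radius $r_k$, and
$$\int_{-1}^1\sum_k r_k^\alpha\, n_k(t)\,dt\le 2jC\sum_k r_k^{\alpha+1+\gamma-\beta}<\infty .$$
So $r_k^\alpha n_k(t)\to0$ for almost every $t$, and then $\mathcal H^\alpha(E_t)=0$. When $\alpha=0$, the integer $n_k(t)$ is eventually zero, so $E_t$ is empty. This proves (5) and Theorem 1. ∎

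## 6. Complement: the spectral exponent

We now show that the exponent in Theorem 1 can be taken to be the particular constant of [FY2].

For $U\in\mathcal S$, let $\nu=\nabla U$ and $H=-U_{\nu\nu}$ on $\operatorname{Reg}(U)$. Put $D=\Omega_U\cap\partial B_1$ and $\Sigma=\operatorname{Reg}(U)\cap\partial B_1$, and define
$$\lambda(U)=\sup\Big\{\int_\Sigma Hf^2-\int_D|\nabla f|^2:\ f\in C_c^\infty(\partial B_1\setminus\operatorname{Sing}(U)),\ \int_Df^2=1\Big\}.$$
Stability gives $\lambda(U)\le(d-2)^2/4$ [JS]. The exponent $\gamma_d$ of [FY2] is the smaller root of
$$\gamma_d(d-2-\gamma_d)=\inf_{U\in\mathcal S}\lambda(U).$$

**Theorem 8.** *Statement (5) holds with $\gamma_d$ in place of $\gamma$. Thus, for almost every $t$, $\operatorname{Sing}(u_t)$ is empty if $m<1+\gamma_d$, and otherwise has dimension at most $d-d^*-2-\gamma_d$.*

A *positive Jacobi field* on $U$ is a positive $C^2$ function $\varphi$ on $\Omega_U\cup\operatorname{Reg}(U)$ with $\Delta\varphi=0$ in $\Omega_U$ and $\varphi_\nu+H\varphi=0$ on $\operatorname{Reg}(U)$. We use two facts that predate [FY2]. Both come from elliptic estimates at regular points.

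**(J1)** [ESV, Theorem 6.2] Let $u_k\le v_k$ be minimizers in balls exhausting $\mathbb R^d$, with $u_k<v_k$ in $\Omega_{u_k}$. Suppose both converge locally uniformly to $U$, and let $q\in\Omega_U$. Then a subsequence of $(v_k-u_k)/(v_k-u_k)(q)$ converges locally uniformly in $\Omega_U$ to a positive Jacobi field.

**(J2)** For each compact $K\subset\Omega_U\cup\operatorname{Reg}(U)$, positive Jacobi fields satisfy $\max_K\varphi\le C(U,K)\min_K\varphi$. This is the Harnack inequality in the interior and at a smooth boundary [DJS, Theorem 5.2], chained through a connected set.

We need no uniformity in $U$. The next lemma is a non-uniform version of the decay estimate in [FY2], which we prove by the classical logarithmic substitution.

**Lemma 9.** *Let $\varphi$ be a positive Jacobi field on $U\in\mathcal S$, let $K\subset\Omega_U$ be compact, and let $0<\gamma_2<\gamma_d$. There is $c>0$ such that $\varphi\ge c\,\theta^{-\gamma_2}$ on $\theta K$ for all $\theta\in(0,1]$.*

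*Proof.* Put $\lambda=\gamma_2(d-2-\gamma_2)<\lambda(U)$. Choose $f$ as in the definition of $\lambda(U)$ with $\int_\Sigma Hf^2-\int_D|\nabla f|^2\ge\lambda$. For $s\in\mathbb R$ and $\omega\in D\cup\Sigma$, set
$$\zeta(s,\omega)=\log\varphi(e^s\omega),\qquad J(s)=\int_Df^2\,\zeta(s,\cdot).$$
With $\nabla$ and $\Delta$ taken on the sphere,
$$\zeta_{ss}+\zeta_s^2+(d-2)\zeta_s+\Delta\zeta+|\nabla\zeta|^2=0\ \text{ in }D,\qquad\zeta_\nu=-H\ \text{ on }\Sigma .$$
Integration by parts gives
$$\int_Df^2\big(\Delta\zeta+|\nabla\zeta|^2\big)=\int_\Sigma Hf^2-\int_D|\nabla f|^2+\int_D|f\nabla\zeta-\nabla f|^2\ge\lambda .$$
Since also $\int_Df^2\zeta_s^2\ge(J')^2$, we get $J''+(J')^2+(d-2)J'+\lambda\le0$. So $Y=J'+\gamma_2$ satisfies
$$Y'\le-Y\,(Y+d-2-2\gamma_2),\qquad d-2-2\gamma_2>0 .$$
If $Y$ were positive somewhere, it would blow up in finite backward time. Hence $J'\le-\gamma_2$, and for $\theta\le1$,
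$$\max_{\overline D\cap\operatorname{spt}f}\varphi(\theta\,\cdot)\ge e^{J(\log\theta)}\ge e^{J(0)}\theta^{-\gamma_2}.$$
Now apply (J2) to the Jacobi field $\varphi(\theta\,\cdot)$ on the compact set $K\cup(\overline D\cap\operatorname{spt}f)$. ∎

*Proof of Theorem 8.* Fix $0<\gamma_1<\gamma_2<\gamma_d$. In the proof of (5), the value of $\gamma$ matters only through (ii), where the constant may depend on the point. So it suffices to fix a normalized $v$ with $0\in\operatorname{Sing}(v)$, and to prove Proposition 5(b) with exponent $\gamma_1$ and a constant depending on $v$ and $\gamma_1$.

For a minimizer $u\le v$ in $B_2$, let $M(r)$ be the minimum of $v-u$ on $\overline{\Omega_u}\cap\overline B_r$.

*Claim.* There is $k\ge4$, independent of $u$, with the following property. If $M(\frac14)>0$, $r\le1/k$ and $\Gamma(u)$ meets $\overline B_{r/k}$, then
$$M(\theta r)\ge\theta^{-\gamma_1}M(r)\quad\text{for some }\theta\in[\tfrac1k,\tfrac14].$$

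Suppose not, and rescale a counterexample for each $k$ by its radius $r_k$. We obtain $u_k\le v_k=v_{0,r_k}$ such that $u_k<v_k$ in $\Omega_{u_k}\cap B_{k/4}$ and $\Gamma(u_k)$ meets $\overline B_{1/k}$. The corresponding minima satisfy
$$M_k(\theta)<\theta^{-\gamma_1}M_k(1)\quad\text{for all }\theta\in[\tfrac1k,\tfrac14].\tag{6}$$

Along a subsequence, $v_k\to U\in\mathcal S$ and $u_k\to u_\infty\le U$. By Proposition 5(b), there are points of $\{u_k\ge\sigma\}\cap\overline B_1$ at which $v_k-u_k$ tends to zero. So $u_\infty=U$ at some point of $\Omega_U$. The set of such points is closed in $\Omega_U$, and it is open by the strong maximum principle for harmonic functions. Hence $u_\infty=U$.

Fix $q\in\Omega_U\cap B_1$ and take $\varphi$ from (J1). For large $k$ we have $(v_k-u_k)(q)\ge M_k(1)$. Apply Lemma 9 with $K=\{U\ge\sigma/2\}\cap\overline B_1$. For fixed $\theta\le1$ and large $k$, it gives
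$$v_k-u_k\ge\tfrac c2\,\theta^{-\gamma_2}M_k(1)\quad\text{on }\theta K\supset\{u_k\ge\sigma\theta\}\cap\overline B_\theta .$$
Proposition 5(a), applied at scale $\theta$, then yields
$$M_k(\theta/4)\ge\tfrac{\sigma c}2\,\theta^{-\gamma_2}M_k(1).$$
Since $\gamma_2>\gamma_1$, this contradicts (6) if we first take $\theta$ small and then $k$ large. The claim follows.

Now let $u$, $\tau$ and $y$ be as in Proposition 5, so that $M(\frac14)\ge\sigma\tau$ and $y\neq0$. If $|y|>k^{-2}$, the desired bound follows from $\tau\le C_0$. Otherwise, start at $r=1/k$ and apply the claim repeatedly, as long as the radius is at least $k|y|$. We stop at a radius $\rho\in[\,|y|,k|y|\,)$, and
$$|y|\ge v(y)\ge M(\rho)\ge(k\rho)^{-\gamma_1}M(1/k)\ge(k^2|y|)^{-\gamma_1}\sigma\tau .$$
Thus $\tau\le\sigma^{-1}k^{2\gamma_1}|y|^{1+\gamma_1}$, as required. ∎
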